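\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bB}{\mathbf{B}}
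\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ori}{or}

\title[Vanishing below the middle degree]{Quotients of the Lubin--Tate tower and vanishing below the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/\Q_p$ be a finite extension. We prove that Scholze's functor $H^i_\et(\PP^{n-1}_{\mathbb{C}_p},\cF_\pi)$ lives only in degree $n-1$ if $\pi$ is an irreducible mod $p$ principal series of $\GL_n(F)$ or a twisted Steinberg representation. There is no condition on $n$, $F$ or $p$. For an arbitrary principal series we determine exactly the degrees in which the functor vanishes.
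\end{abstract}

\maketitle

\section{Introduction}

Let $F/\Q_p$ be a finite extension of degree $f$, let $n\geq 2$, and let $D$ be the central division algebra over $F$ of invariant $1/n$. The infinite level Lubin--Tate space $\cM_\infty$ is a $\GL_n(F)$-torsor over $\PP^{n-1}_{\mathbb{C}_p}$, so a smooth mod $p$ representation $\pi$ of $\GL_n(F)$ defines a sheaf $\cF_\pi$ on projective space. Scholze \cite{ScholzeLT} proposes the groups
\[\cS^i(\pi):=H^i_\et(\PP^{n-1}_{\mathbb{C}_p},\cF_\pi)\]
as a realization of the mod $p$ Langlands and Jacquet--Langlands correspondences. If $\pi$ is admissible, they are admissible representations of $D^\times$ and are zero for $i>2n-2$.

For $\GL_2(\Q_p)$, Ludwig \cite{Ludwig} shows that only $\cS^1$ can be non-zero on irreducible principal series and twists of the Steinberg representation. Her vanishing theorem above the middle degree has been extended to principal series of $\GL_n(F)$ by Johansson and Ludwig \cite{JL}, and Yi \cite{Yi} gives an upper bound for all parabolic inductions. Further upper bounds are in \cite{HM,HW,Xiao}. Below the middle degree, $\cS^0$ is computed in \cite{ScholzeLT}, and this suffices when $n=2$. We know of no earlier vanishing theorem for principal series or the Steinberg representation in the range $0<i<n-1$.

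We treat this range, and obtain Ludwig's result for every $\GL_n(F)$.

\begin{thmn}[\ref{cor:irred}, \ref{thm:St}]
Let $\pi$ be an irreducible principal series of $\GL_n(F)$ or a twist of the Steinberg representation $\St$. Then
\[\cS^i(\pi)=0\quad\text{for all } i\neq n-1,\]
and $\cS^{n-1}(\pi)$ is infinite-dimensional.
\end{thmn}

For principal series we can drop irreducibility and give the complete answer. Let $\omega:F^\times\to\F_p^\times$ be the reduction of $x\mapsto N_{F/\Q_p}(x)|N_{F/\Q_p}(x)|_p$. For $I\subset\{1,\dots,d-1\}$ define an integer $\|I\|$ and a character $\epsilon_I$ of $(F^\times)^d$ by
\begin{equation}\label{eq:eps}
\|I\|:=\sum_{a\in I}(1+af),\qquad
\epsilon_I(t_1,\dots,t_d):=\prod_{a\in I}\omega\Big(\frac{t_{d-a}^{\,a}}{t_{d-a+1}\cdots t_d}\Big).
\end{equation}
For a tuple $\chi=(\chi_1,\dots,\chi_n)$ of smooth mod $p$ characters of $F^\times$ put
\begin{equation}\label{eq:beta}
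\beta(\chi):=\min\big\{\,j-1+\|I\| \;:\; (\chi_{j+1}/\chi_j,\dots,\chi_n/\chi_j)=\epsilon_I\,\big\}.
\end{equation}
Here $1\leq j\leq n$ and $I\subset\{1,\dots,n-j-1\}$. The pair $(n,\emptyset)$ always qualifies, so $\beta(\chi)\leq n-1$. Write $\Ind(\chi)$ for the induction of $\chi$ from the upper triangular Borel subgroup.

\begin{thmn}[\ref{thm:PS}]
We have $\cS^i(\Ind(\chi))\neq0$ if and only if $\beta(\chi)\leq i\leq n-1$.
\end{thmn}

For example, take $\GL_4(\Q_p)$ with $p\geq5$. The two principal series attached to $(1,1,\omega^{-1},\omega)$ and $(1,1,\omega,\omega^{-1})$ are both reducible. The first has cohomology only in degree $3$, and the second in degrees $2$ and $3$. For $\GL_2(\Q_p)$ and $p>3$, non-vanishing of $\cS^1$ on principal series was obtained with global methods in \cite{Paskunas,HM}.

The vanishing for the Steinberg representation is a case of a more general statement, in which no admissibility is needed.

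\begin{thmn}[\ref{thm:tensor}]
For every smooth mod $p$ representation $\pi$ of $\GL_n(F)$ we have $\cS^i(\St\otimes\pi)=0$ for $i<n-1$.
\end{thmn}

The proofs come from studying three quotients. The first is by the lattice
\[\Gamma:=\{\diag(\varpi^{a_1},\dots,\varpi^{a_n}) : \textstyle\sum a_i=0\}\subset\SL_n(F),\]
where $\varpi$ is a uniformizer. By Weinstein's description \cite{Weinstein}, a fibre $Z$ of the determinant on $\cM_\infty$ is a hypersurface in a perfectoid open polydisc. The group $\Gamma$ permutes the monomials in the cohomology of the polydisc freely, and it fixes the equation of $Z$. This gives the following result, in which $\cO$ is the tilted structure sheaf.

\begin{thmn}[\ref{thm:flat}]
The group $H^i_c(Z,\cO/\cO^{\circ\circ})$ is zero for $i\neq n-1$, and it is a flat $\F_p[\Gamma]$-module for $i=n-1$.
\end{thmn}

It follows that compact inductions from $\Gamma$ have no cohomology below the middle degree. Two dimension shifts lead from there to $\St\otimes\pi$.

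For principal series we use induction on $n$ and the partial K\"unneth formula of Hansen and Mann \cite{HM}. That formula involves the quotient $W$ of a punctured perfectoid disc by the unit group of a division algebra. We show that $H^1$ of $W$ never vanishes, and that $H^0$ is a space of invariants. Through the isomorphism between the Lubin--Tate and Drinfeld towers, these invariants can be read off from the quotient of Drinfeld's space by the upper triangular unipotent group. Additively, this last quotient has the mod $p$ cohomology of a product of spheres of dimensions $1+af$. This is the source of \eqref{eq:eps}.

Section \ref{sec:background} collects the results that we use. The three quotients are studied in Section \ref{sec:quotients}. In Section \ref{sec:consequences} we deduce the theorems above and say which representations remain untreated.

\subsection{Notation}
Let $q$ be the cardinality of the residue field of $F$. Put $C=\mathbb{C}_p$, and view its residue field $\kappa$ as a subfield of $C^\flat$. Representations are smooth, with coefficients in a finite field of characteristic $p$. We write $G_d=\GL_d(F)$, and $B_d=T_dN_d$ for the upper triangular Borel subgroup. Induced representations consist of functions with $\phi(bg)=b\phi(g)$. For a character $\chi$ of $F^\times$ and a representation $\sigma$ of $G_d$, we put $\chi\sigma=(\chi\circ\det)\otimes\sigma$. We write $\chi\times\sigma$ for the induction of $\chi\boxtimes\sigma$ to $G_{d+1}$ from the standard parabolic subgroup with blocks $(1,d)$. The subgroups $B'$ and $T'$ of $G':=\SL_n(F)$ are its intersections with $B_n$ and $T_n$.

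\section{Background on the Lubin--Tate tower}\label{sec:background}

\subsection{Sheaves on diamonds}
We work with small v-stacks over $\Spd C$, as in \cite{ECD}. A representation $\pi$ of a $p$-adic Lie group $H$ defines a sheaf on $\bB H:=[\Spd C/H]$, whose cohomology is continuous group cohomology. Its pullback along any map $X\to\bB H$ is denoted by $\cF_\pi$. For these sheaves we use v-cohomology, which agrees with \'etale cohomology on locally spatial diamonds. Direct images for the v-topology commute with all base changes, and they are determined by their values on strictly totally disconnected spaces. We use the following facts, for which see \cite[Sections 7 and 14]{ECD}.

\begin{enumerate}
\item[(F1)] On a spatial diamond, \'etale cohomology commutes with filtered colimits. For a qcqs map of locally spatial diamonds, the stalks of the higher \'etale direct images are the cohomology groups of the geometric fibres.
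\item[(F2)] \'Etale sheaves on a strictly totally disconnected space have no higher cohomology. An example is a quasicompact open subspace of the product of a geometric point with a locally profinite set (cf.\ \cite[Lemma 2.13]{Ludwig}).
\item[(F3)] If $Y$ is spatial over a geometric point $\Spa(K,K^+)$, then $H^i(Y,\cF_\pi)$ does not change under base change to $\Spa(K,\cO_K)$.
\end{enumerate}
To see (F3), apply (F1) to the inclusion $j$ of the base change. The geometric fibres of $j$ are again geometric points, so $\cF_\pi=Rj_*j^*\cF_\pi$.

If $P\subset G_d$ is parabolic, then $\bB P\to\bB G_d$ has profinite fibres. As in \cite[Proposition 4.4]{Ludwig}, (F2) gives
\begin{equation}\label{eq:shapiro}
H^i(X,\cF_{\Ind_P^{G_d}\sigma})=H^i(X\times_{\bB G_d}\bB P,\cF_\sigma).
\end{equation}

On a rigid or perfectoid space let $\cQ:=\cO/\cO^{\circ\circ}$, formed with the tilted completed structure sheaf. It is a filtered colimit of sheaves isomorphic to $\cO^+/\xi$, for pseudo-uniformizers $\xi\in C^\flat$, and we regard it as an \'etale sheaf. Its stalk at a geometric point $\Spa(K,K^+)$ is $K^\flat/K^{\flat\circ\circ}$. Hence $\cQ$ is compatible with pullback along pro-\'etale maps and closed immersions, and the sequence
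\begin{equation}\label{eq:AS}
0\to\F_p\to\cQ\xrightarrow{\varphi-1}\cQ\to0
\end{equation}
is exact, where $\varphi$ is the $p$-th power map. On an affinoid perfectoid space $\Spa(R,R^+)$ over $C^\flat$ the cohomology of $\cQ$ is $R/R^{\circ\circ}$, in degree zero. Indeed $\cO^{\circ\circ}=\varinjlim\xi^{1/p^m}\cO^+$, and $\cO^+$ is almost acyclic \cite[Proposition 7.13]{Perfectoid}.

\subsection{Modifications of vector bundles}\label{subsec:mod}
The references for this subsection are \cite{FF}, \cite[Chapter II]{FS}, \cite[Sections 6 and 7]{SW}, \cite{Weinstein} and \cite[Appendix A]{JL}.

Let $\cE_d=\cO(1/d)$ on the Fargues--Fontaine curve for $F$, and let $D_d$ be its endomorphism algebra. Let $H_d$ be the one-dimensional formal $\cO_F$-module over $\kappa$ of height $d$ with $[\varpi](x)=x^{q^d}$. Its endomorphism ring is $\cO_{D_d}$. The sheaf of global sections of $\cE_d$ is the universal cover $\Spd\kappa[[x^{1/p^\infty}]]$ of $H_d$. Over $C^\flat$ this is the perfectoid open unit disc $\DD$.

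Let $\fX_d$ be the stack of injections $\cV\otimes_F\cO\to\cE$ of the following kind: $\cV$ is an $F$-local system of rank $d$, the bundle $\cE$ is fibrewise isomorphic to $\cE_d$, and the cokernel is a line bundle on the divisor $\infty$ given by $C$. It maps to $\bB G_d\times\bB D_d^\times$. For $d=n$, trivializing both $\cV$ and $\cE$ gives $\cM_\infty$. Trivializing only one of them gives
\begin{equation}\label{eq:twotowers}
\fX_d=[\PP^{d-1}_C/D_d^\times]=[\Omega_d/G_d].
\end{equation}
Here Drinfeld's space $\Omega_d$ parametrizes the line $\ker(C^d\to\cE|_\infty)$. Its points are the columns $[z_1:\dots:z_d]$ with $F$-linearly independent entries, and $G_d$ acts by matrix multiplication.

The determinant of $n$ sections of $\cE_n$ is a section of $\cE_1$. This defines a $G'$-invariant map $\delta:\DD^n\to\DD$. Fix $t\in\DD(C^\flat)$ with divisor $\infty$. Then $\cM_\infty=\delta^{-1}(F^\times t)$. Therefore the Zariski closed subspace
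\[Z:=\delta^{-1}(t)\subset\DD^n\]
is a $G'$-torsor over $\PP^{n-1}_C$. In particular $\cS^i(\pi)$ is defined for all representations $\pi$ of $G'$, and twisting does not change it as a vector space. The element $\diag(\varpi^{a_i})$ of $\Gamma$ acts on $\DD^n$ by $x_i\mapsto x_i^{q^{na_i}}$.

\subsection{Scholze's functor}
The functor $\pi\mapsto\cF_\pi$ is exact and commutes with direct sums. We need the following results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{ScholzeLT})} Let $\pi$ be an admissible representation of $G_n$. Then $\cS^i(\pi)$ is an admissible representation of $D_n^\times$, it is zero for $i>2n-2$, and it does not change if $C$ is replaced by a complete algebraically closed extension.
\item \textup{(\cite[Theorem B]{JL} for $k=1$, \cite[Theorem D]{Yi} in general)} Let $0<k<n$. If $\pi$ is induced from an admissible representation of the standard parabolic subgroup with blocks $(n-k,k)$, then $\cS^i(\pi)=0$ for $i>n+k-2$.
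\end{enumerate}
\end{thm}

Part (2) plays no role in our vanishing results below the middle degree.

\begin{defn}
For an admissible representation $\sigma$ of $G_d$ put
\[b(\sigma):=\inf\{i:\cS^i(\sigma)\neq0\},\qquad c(\sigma):=\inf\{i:H^i(\fX_d,\cF_\sigma)\neq0\}.\]
\end{defn}

\begin{lem}\label{lem:bc}
The $i$-th direct image of $\cF_\sigma$ along $\fX_d\to\bB D_d^\times$ is $\cF_{\cS^i(\sigma)}$. Consequently $c(\sigma)\geq b(\sigma)$. If $b(\sigma)$ is finite, then equality holds if and only if $\cS^{b(\sigma)}(\sigma)$ has non-zero $D_d^\times$-invariants.
\end{lem}
\begin{proof}
Let $S$ be strictly totally disconnected. There is a natural map from the constant sheaf $\cS^i(\sigma)$ on $S_\et$ to the $i$-th direct image of $\cF_\sigma$ along $\PP^{d-1}_S\to S$. It is an isomorphism on stalks by (F1), (F3) and Theorem \ref{thm:known}(1). Together with (F2) this proves the first claim. The rest follows from the Leray spectral sequence.
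\end{proof}

\section{Three quotients}\label{sec:quotients}

\subsection{The quotient $Z/\Gamma$}
Let $r=(r_1,\dots,r_n)$ with $r_i\in|C^\flat|$ and $0<r_i<1$. Let $\BB_r\subset\DD^n$ be the closed polydisc of polyradius $r$, and let $j_r$ be the inclusion of the open polydisc $\DD_r:=\bigcup_{r'<r}\BB_{r'}$. For an \'etale sheaf $\cG$ on $\DD^n$ put
\[H^i_c(\DD^n,\cG):=\varinjlim_r H^i(\DD^n,j_{r!}j_r^*\cG).\]
The $r$-th term can be computed on the quasicompact space $\BB_{r'}$, for any $r'>r$. So $H^i_c$ is a $\delta$-functor that commutes with filtered colimits. For a sheaf on $Z$ we define $H^i_c(Z,-)$ by pushing forward to $\DD^n$.

\begin{lem}\label{lem:polydisc}
We have $H^i_c(\DD^n,\cQ)=0$ for $i\neq n$, and
\[M:=H^n_c(\DD^n,\cQ)=\bigoplus_{\nu\in\Z[1/p]_{<0}^n}(C^\flat/C^{\flat\circ\circ})\,x^\nu .\]
This is a free $\F_p[\Gamma]$-module. For every $r$ the map $H^n(\DD^n,j_{r!}\cQ)\to M$ is surjective.
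\end{lem}
\begin{proof}
Fix $r<r'$. For $J\subset\{1,\dots,n\}$ let $V_J\subset\BB_{r'}$ be the affinoid on which $|x_i|\geq r_i$ for all $i\in J$. Let $v$ be the inclusion of $V=\bigcup_iV_{\{i\}}$ in $\BB_{r'}$. Over a geometric point of $\DD_r$ the fibre of $v$ is empty. Over any other geometric point it is a geometric point with the same field. Hence $j_{r!}\cQ\to\cQ\to Rv_*\cQ$ is a distinguished triangle. So the cohomology of $j_{r!}\cQ$ is computed by the augmented \v Cech complex, which has $\bigoplus_{|J|=i}\cQ(V_J)$ in degree $i$.

We have $\cQ(V_J)=\bigoplus_\nu(C^\flat/\mathfrak a_\nu)x^\nu$. Here $\nu$ runs through the elements of $\Z[1/p]^n$ with $\nu_i\geq0$ for $i\notin J$, and
\[\mathfrak a_\nu=\Big\{a\in C^\flat:|a|\prod_i\max(r_i^{\nu_i},r_i'^{\,\nu_i})<1\Big\}\]
does not depend on $J$. Thus the $x^\nu$-part of the complex is acyclic unless all $\nu_i$ are negative. In that case it is $C^\flat/\mathfrak a_\nu$ in degree $n$. As $r$ grows, the transition maps are the natural surjections, and the union of the $\mathfrak a_\nu$ is $C^{\flat\circ\circ}$. This gives the formula for $M$ and the surjectivity. Finally, $\Gamma$ acts by $\nu_i\mapsto q^{na_i}\nu_i$, so it permutes the summands freely.
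\end{proof}

\begin{thm}\label{thm:flat}
We have $H^i_c(Z,\cQ)=0$ for $i\neq n-1$, and $H^{n-1}_c(Z,\cQ)$ is a flat $\F_p[\Gamma]$-module.
\end{thm}
\begin{proof}
Regard $\delta$ as a function on $\DD^n$ and $t$ as an element of $C^\flat$. Then $\eta:=\delta-t$ is a $\Gamma$-invariant function with $|\eta|\leq1$ and zero locus $Z$. Let $u$ be the inclusion of the complement of $Z$. Consider the direct system
\[\cQ\xrightarrow{\eta^{1-1/p}}\cQ\xrightarrow{\eta^{1/p-1/p^2}}\cQ\longrightarrow\cdots,\]
and map its $m$-th term to $\cQ$ by $\eta^{1/p^m}$, for $m\geq0$. At a geometric point of $Z$ the colimit is zero. At a geometric point $\Spa(K,K^+)$ outside $Z$, taken in characteristic $p$, it is $K/\bigcup_m\eta^{1/p^m}K^{\circ\circ}=K/K^{\circ\circ}$. So the colimit is $\Gamma$-equivariantly isomorphic to $u_!\cQ$.

By Lemma \ref{lem:polydisc}, $H^i_c(\DD^n,u_!\cQ)$ is therefore zero for $i\neq n$. Moreover $M':=H^n_c(\DD^n,u_!\cQ)$ is a filtered colimit of free $\F_p[\Gamma]$-modules, so it is flat. It follows that $H^i_c(Z,\cQ)=0$ for $i\neq n-1,n$, and that there is an exact sequence
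\[0\to H^{n-1}_c(Z,\cQ)\to M'\to M\to H^n_c(Z,\cQ)\to0.\]
The origin does not lie on $Z$, so $\DD_r\cap Z=\emptyset$ for small $r$. For such $r$ the surjection $H^n(\DD^n,j_{r!}\cQ)\to M$ factors through $M'$. Hence $H^n_c(Z,\cQ)=0$. The module $H^{n-1}_c(Z,\cQ)$ is then the kernel of a surjection between flat modules, so it is flat.
\end{proof}

The groups in the next corollary can be thought of as the compactly supported cohomology of local systems on $Z/\Gamma$. The corollary is then an analogue of Artin vanishing.

\begin{cor}\label{cor:Gamma}
For every $\F_p[\Gamma]$-module $\rho$ and every $i<n-1$ we have $\cS^i(\cInd_\Gamma^{G'}\rho)=0$.
\end{cor}
\begin{proof}
Let $g:Z\to\PP^{n-1}_C$ be the period map. Let $R=C_c^\infty(G',\F_p)$, with $G'$ acting by right and $\Gamma$ by left translation. Evaluation at $1\in G'$ turns a section of $\cF_R$ over a quasicompact $U$ into a locally constant function with quasicompact support on $U\times_{\PP^{n-1}}Z$. This gives a $\Gamma$-equivariant map
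\[\cF_R\otimes\cQ\longrightarrow\varinjlim_r Rg_*\big((j_{r!}\cQ)|_Z\big).\]
The $r$-th direct image can be computed on the quasicompact space $Z\cap\BB_{r'}$. The fibre of $g$ over a geometric point $\bar x$ is $\bar x\times G'$. By (F1) and (F2), both sides have the stalk $C_c^\infty(G',\cQ_{\bar x})$ in degree zero, and the map is an isomorphism. Therefore
\[H^i(\PP^{n-1}_C,\cF_R\otimes\cQ)=H^i_c(Z,\cQ).\]

The module $R$ is free over $\F_p[\Gamma]$, and $\cInd_\Gamma^{G'}\rho=R\otimes_{\F_p[\Gamma]}\rho$. As $\Gamma\cong\Z^{n-1}$, the module $\rho$ has a free resolution of finite length. Using this resolution, (F1) and the first part of Theorem \ref{thm:flat}, we get
\[H^i(\PP^{n-1}_C,\cF_{\cInd\rho}\otimes\cQ)=\Tor^{\F_p[\Gamma]}_{n-1-i}\big(H^{n-1}_c(Z,\cQ),\rho\big).\]
By flatness this is zero for $i\neq n-1$. Now tensor \eqref{eq:AS} with $\cF_{\cInd\rho}$ and take cohomology.
\end{proof}

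\subsection{The quotient $\Omega_d/N_d$}
Let $a\geq1$. Forgetting the first coordinate defines a map $\Omega_{a+1}\to\Omega_a$. We have $N_{a+1}=U\rtimes N_a$, where $U\cong F^a$ is the subgroup given by the first row. Put $U_j=p^{-j}\cO_F^a$ for $j\in\Z$.

Let $\Lambda=\Z/p^s$, identified with $\mu_{p^s}(C)$ compatibly in $s$. The cohomology of $U_j\cong\Z_p^{af}$ with coefficients in $\Lambda$ is an exterior algebra. In the natural bases, corestriction from $pU_j$ to $U_j$ is multiplication by $p^{af-i}$ on $H^i$. So the inverse system $(H^i(U_{-j},\Lambda))_j$ is pro-zero for $i\neq af$. For $i=af$ it is constant, and its value $\ori_\Lambda(U)$ is free of rank one. An automorphism of $U$ with $\Q_p$-determinant $x$ acts on $\ori_\Lambda(U)$ by $(x|x|_p)^{-1}$.

The proof of the next lemma follows the computation of the cohomology of the upper half plane by Kummer classes in \cite{Drinfeld}.

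\begin{lem}\label{lem:sphere}
The $i$-th direct image of $\Lambda$ along $\Omega_{a+1}/U\to\Omega_a$ is $\Lambda$ for $i=0$, the constant sheaf $\ori_\Lambda(U)$ for $i=1+af$, and zero otherwise. This is compatible with change of $s$ and with the action of $B_{a+1}$, which acts on $U$ by conjugation.
\end{lem}
\begin{proof}
Let $S$ be strictly totally disconnected, with a map $[z_1:\dots:z_a]$ to $\Omega_a$, normalized by $z_a=1$. For $u\in U$ put $\ell(u)=\sum u_iz_i$. Then $Y:=\Omega_{a+1}\times_{\Omega_a}S$ is the complement of the sections $z=\ell(u)$ in the affine line over $S$. As $S$ is quasicompact, there is $e\geq0$ such that, on all of $S$ and for all $j\in\Z$,
\[|\ell(u)|\leq|p|^{-j-e}\ \text{ if }u\in U_j,\qquad|\ell(u)|\geq|p|^{e-j}\ \text{ if }u\notin U_j.\]
For $j\geq e$ let
\[Y_j:=\{\,|z|\leq|p|^{-j},\ |z-\ell(u)|\geq|p|^j\text{ for all }u\in U\,\}.\]
Finitely many of these conditions imply the others, so $Y_j$ is qcqs. It is stable under $U_{j-e}$, and $Y/U=\varinjlim_jY_j/U_{j-e}$.

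Put $M_j=\Lambda[U_j/U_{-j}]$. These modules form an inverse system, in which $M_{j+1}\to M_j$ sends $[u]$ to $[u]$ if $u\in U_j$ and to $0$ otherwise. Let $j'=j+e+s+2$. Functions in $1+p^{s+2}\cO^+$ and units on $S$ are $p^s$-th powers. So on $Y_j$ the Kummer class of $z-\ell(u)$ depends only on $u$ modulo $U_{-j'}$, and it is zero for $u\notin U_{j'}$. We obtain compatible $U_{j-e}$-equivariant maps
\[\lambda_j:C^\infty(|S|,M_{j'})\longrightarrow H^1(Y_j,\Lambda).\]
We claim the following.
\begin{enumerate}
\item $H^0(Y_j,\Lambda)=C^\infty(|S|,\Lambda)$, and $H^i(Y_j,\Lambda)=0$ for $i\geq2$.
\item The image of $\lambda_j$ contains the image of $H^1(Y_{j'},\Lambda)$.
\item The kernel of $\lambda_j$ maps to zero in $C^\infty(|S|,M_{j-e})$.
\end{enumerate}
By (F1)--(F3) we may check this when $S=\Spa(K,\cO_K)$ is a geometric point. Then $Y_j$ is a closed disc with finitely many open discs removed. It is connected, it has no cohomology in degrees $\geq2$ \cite[Section 6.1]{Berkovich}, and its Picard group is trivial. Hence (1) holds, and $H^1(Y_j,\Lambda)=\cO(Y_j)^\times/p^s$.

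By \cite[Chapter 2]{FvdP}, every unit on $Y_{j'}$ is the product of a constant, of powers of functions $z-\ell(u)$, and of a function $1+h$ with $\|h\|<1$. The Mittag-Leffler expansion of $h$ is a sum of power series in $p^{j'}z$ and in the $p^{j'}/(z-\ell(u))$, with coefficients of absolute value less than one. On $Y_j$ these variables are bounded by $|p|^{s+2}$. So $1+h$ becomes a $p^s$-th power there, which proves (2).

If $\prod_u(z-\ell(u))^{m_u}$ is a $p^s$-th power on $Y_j$, then for each removed disc the sum of the $m_u$ with $\ell(u)$ in that disc is divisible by $p^s$. Each coset of $U_{e-j}$ in $U_{j-e}$ is a union of preimages of removed discs under $\ell$. This proves (3).

We now return to general $S$ and consider the Hochschild--Serre spectral sequences of $Y_j\to Y_j/U_{j-e}$ as a pro-system in $j$. The row coming from $H^0(Y_j)$ is pro-zero in positive degrees, because restriction from $U_{j+s}$ to $U_j$ is zero there. By (2), (3) and Shapiro's lemma, the row coming from $H^1(Y_j)$ is pro-isomorphic to the system of locally constant functions on $|S|$ with values in
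\[H^i(U_j,M_j)=H^i(U_{-j},\Lambda),\]
with corestriction as transition maps. Only $\ori_\Lambda(U)$ remains, in total degree $1+af$. Passing to the derived limit over $j$ computes $H^*(Y/U,\Lambda)$.

The result is functorial in $S$ and $s$. It is equivariant because $B_{a+1}$ permutes the functions $z-\ell(u)$ up to scalars, by affine transformations of $U$ whose linear part is conjugation.
\end{proof}

\begin{prop}\label{prop:spheres}
The representation $H^i(\Omega_d/N_d,\F_p)$ of $T_d$ is finite-dimensional. Its composition factors are the characters $\epsilon_I^{-1}$, one for each $I\subset\{1,\dots,d-1\}$ with $\|I\|=i$. The direct images of $\F_p$ along $\Omega_d/N_d\to\Spd C$ are the corresponding constant sheaves.
\end{prop}
\begin{proof}
Let $\cH^i_d(\Lambda)$ be the $i$-th direct image of $\Lambda$. We show in addition that it is constant, finite free over $\Lambda$, and compatible with reduction modulo powers of $p$. For $d=1$ the space is a point.

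Let $d=a+1$. The group $N_a$ acts trivially on $\ori_\Lambda(U)$. So Lemma \ref{lem:sphere} gives a $T_d$-equivariant Gysin sequence
\[\cdots\to\cH^i_a(\Lambda)\to\cH^i_d(\Lambda)\to\cH^{i-1-af}_a(\Lambda)\otimes\ori_\Lambda(U)\xrightarrow{\partial_s}\cH_a^{i+1}(\Lambda)\to\cdots.\]
The element $\diag(1+p,1,\dots,1)$ acts trivially on $\Omega_a$ and by $(1+p)^{-af}$ on $\ori_\Lambda(U)$. Hence $\partial_s$ is killed by $(1+p)^{af}-1$. Let $w$ be the $p$-adic valuation of this integer. By induction $\partial_{s+w}$ is a map of free $\Z/p^{s+w}$-modules that reduces to $\partial_s$. It is killed by $p^w$, so it is divisible by $p^s$. Thus $\partial_s=0$.

The Gysin sequence therefore breaks into short exact sequences. As $T_d$ acts on $\ori_{\F_p}(U)$ by $\epsilon_{\{a\}}^{-1}$, all the claims follow.
\end{proof}

Characters of this shape also govern extensions between principal series, see \cite{Hauseux}.

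\begin{cor}\label{cor:c}
\begin{enumerate}
\item For a character $\psi$ of $T_d$ we have
\[c(\Ind(\psi))=\inf\{\|I\|:\psi=\epsilon_I\}.\]
\item Let $\sigma$ be an admissible representation of $G_a$ and let $\psi\neq1$ be a character of $F^\times$. Then $c(\psi\times\sigma)\geq1+af$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By \eqref{eq:shapiro}, \eqref{eq:twotowers} and Proposition \ref{prop:spheres} there is a spectral sequence
\[H^i\big(T_d,H^j(\Omega_d/N_d,\F_p)\otimes\psi\big)\Longrightarrow H^{i+j}(\fX_d,\cF_{\Ind(\psi)}).\]
As $T_d$ is commutative, a finite-dimensional representation without a trivial composition factor has no cohomology. One with a trivial composition factor has non-zero invariants. So the lowest non-zero row is the row $j=\inf\{\|I\|:\psi=\epsilon_I\}$. Its term with $i=0$ is non-zero and survives.

(2) Let $P\subset G_{a+1}$ have blocks $(1,a)$. By Lemma \ref{lem:sphere}, the direct images of $\cF_{\psi\boxtimes\sigma}$ along $[\Omega_{a+1}/P]\to\bB F^\times\times\fX_a$ vanish in degrees $1,\dots,af$. In degree zero we get $\cF_{\psi\boxtimes\sigma}$. This sheaf has no cohomology, since $F^\times$ acts on it by a non-trivial character.
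\end{proof}

\subsection{The quotient $W$}
Put $d=n-1$ and $h=nd$. The bundle $\mathcal Hom(\cE_n,\cE_d)$ is isomorphic to $\cE_h$. So the fibrewise non-zero maps $\cE_n\to\cE_d$ form the punctured disc $\DD^*=\DD\setminus\{0\}$, and $D_d$ acts on it through an embedding of $F$-algebras $D_d\subset D_h$. Define
\[W:=\DD^*/D_d^\times.\]

Over a geometric point, proper subsheaves of $\cE_m$ have degree $\leq0$, and non-zero quotients have degree $\geq1$. It follows that a non-zero map $\cE_n\to\cE_d$ is surjective with kernel $\cO$. It also follows that a non-zero section of $\cE_n$ has cokernel isomorphic to $\cE_d$. Thus $W$ parametrizes the rank one local systems $\cL$ of sections of $\cE_n$, and $W\to\bB D_d^\times$ classifies $\cE_n/(\cL\otimes\cO)$.

Hansen showed that $W$ is the quotient of $\Spa L\times\Spa C^\flat$ by a power of the Frobenius of $L$, for a perfectoid field $L$ of characteristic $p$ and a product taken over a finite field. See \cite[Corollary A.1.4]{JL} and, for general $n$, \cite[Section 1.3]{Yi}. In particular, $W$ is the union of two affinoid perfectoid annuli with affinoid perfectoid intersection.

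The following is a case of \cite[Theorem 5.2]{HM}. We give a proof in order to fix the conventions.

\begin{prop}\label{prop:kunneth}
For an admissible representation $\sigma$ of $G_d$ there is a spectral sequence
\[E_2^{i,j}=H^i(W,\cF_{\cS^j(\sigma)})\Longrightarrow\cS^{i+j}(1\times\sigma).\]
\end{prop}
\begin{proof}
Let $P$ have blocks $(1,d)$. By \eqref{eq:shapiro}, $\cS^*(1\times\sigma)=H^*(\cM_\infty/P,\cF_\sigma)$. A point of $\cM_\infty/P$ is a modification $\cV\otimes\cO\subset\cE_n$ together with a line $\cL\subset\cV$. Dividing by $\cL$ gives a map
\[\cM_\infty/P\longrightarrow W\times_{\bB D_d^\times}\fX_d.\]
It is an isomorphism. Indeed, let $\cV'\otimes\cO\subset\cE_n/(\cL\otimes\cO)$ be a modification. Its preimage in $\cE_n$ is semistable of slope zero, so it comes from a unique local system $\cV$. By Lemma \ref{lem:bc}, the Leray spectral sequence of the projection to $W$ has the stated form.
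\end{proof}

The next lemma is what makes our bounds sharp. The norms in its proof are a finite level version of the orbit norms of \cite{Yi}.

\begin{lem}\label{lem:many}
Let $J=1+\mathfrak m_{D_d}$, and let $\theta\neq0$ be a finite representation of $D_d^\times/J$. Then $(H^1(\DD^*,\F_p)\otimes_{\F_p}\theta)^{D_d^\times}$ is infinite.
\end{lem}
\begin{proof}
Let $E=\kappa((x))$ and $X=E/\kappa[[x]]$. The map $\varphi-1$ multiplies pole orders by $p$. So it is injective on $X$, and its cokernel is $\bigoplus_{p\nmid a}\kappa x^{-a}$. Artin--Schreier theory gives a map
\begin{equation}\label{eq:ASmap}
X/(\varphi-1)X\longrightarrow H^1(\DD^*,\F_p).\end{equation}
This map is injective. To see this, let $y=\sum y_\nu x^\nu$ be a function on $\DD^*$ with $y^p-y=\sum_{p\nmid a}c_ax^{-a}$. For $j\geq0$ we have $y_{-ap^j}=y_{-a}^{p^j}$ and $y_{-a/p^{j+1}}=y_{-a/p}^{1/p^j}$. Convergence on $\DD^*$ forces $y_{-a}=y_{-a/p}=0$. Hence $c_a=y_{-a/p}^p-y_{-a}=0$.

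The group $D_d^\times$ acts on the perfection of $E$. A non-zero endomorphism of $H_h$ sends $x$ to a $p^v$-th power of a uniformizer, for some $v$. So there is a homomorphism $v:D_d^\times\to\Z$ with kernel $\cO_{D_d}^\times$ such that $\varphi^{-v(g)}g$ preserves $E$ and its valuation. We let $D_d^\times$ act on $E$ and $X$ in this way. The action commutes with $\varphi$, and \eqref{eq:ASmap} is equivariant.

Let $X_A\subset X$ consist of the elements with pole order at most $A$. Put
\[V=(X\otimes_{\F_p}\theta)^{D_d^\times},\qquad V_A=(X_A\otimes_{\F_p}\theta)^{D_d^\times}.\]
As $\varphi-1$ is injective on $X\otimes\theta$, the group $V/(\varphi-1)V$ embeds into the group of the lemma. Suppose that it is finite. A uniformizer of $D_d$ acts on the finite-dimensional $\kappa$-vector space $(X_A\otimes\theta)^{\cO_{D_d}^\times}$ by a bijection that is semilinear for a non-trivial power of Frobenius. By Lang's theorem, $V_A$ is finite and spans this space over $\kappa$. Moreover $V_A\cap(\varphi-1)V=(\varphi-1)V_{A/p}$. So $\dim V_A-\dim V_{A/p}$ is bounded, and
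\begin{equation}\label{eq:log}
\dim_\kappa(X_A\otimes\theta)^{\cO_{D_d}^\times}\leq\dim_{\F_p}V_A=O(\log A).
\end{equation}

Now take $A=q^{hm}-1$ and $J_m=1+\varpi^m\cO_{D_d}$, with $m\geq1$. As $[\varpi](x)=x^{q^h}$, we have $g(y)/y\in1+x^A\kappa[[x]]$ for all $g\in J_m$ and $y\in E^\times$. Let $y_m=\prod g(x)$, where $g$ runs through representatives of $J/J_m$. Its valuation is $e=[J:J_m]$, a power of $p$ that is at most $q^{d^2m}$. It satisfies $g(y_m)/y_m\in1+x^A\kappa[[x]]$ for all $g\in J$. Hence $y_m^{-j}$ defines a $J$-invariant element of $X_A$ whenever $0<je\leq A$. As $h-d^2=d$, this holds for $1\leq j\leq q^{dm}-1$.

The cyclic group $\cO_{D_d}^\times/J$ of order $q^d-1$ acts on the tangent space of $H_h$ by a faithful character, and $e$ is prime to its order. Looking at leading terms, we see that each of its characters occurs in $X_A^J$ at least $(q^{dm}-1)/(q^d-1)$ times. So the left hand side of \eqref{eq:log} is at least $q^{d(m-1)}$, while the right hand side is $O(m)$. This is a contradiction.
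\end{proof}

\begin{prop}\label{prop:W}
Let $\tau\neq0$ be an admissible representation of $D_d^\times$. Then $H^0(W,\cF_\tau)=\tau^{D_d^\times}$, the group $H^1(W,\cF_\tau)$ is infinite, and $H^i(W,\cF_\tau)=0$ for $i\geq3$.
\end{prop}
\begin{proof}
The first claim holds because $\DD^*$ is connected.

The representation $\tau$ is a union of finite subrepresentations, so by (F1) we may assume for the last claim that $\tau$ is finite. On an affinoid perfectoid space of characteristic $p$ the vector bundle $\cF_\tau\otimes\cO$ is acyclic. By the Artin--Schreier sequence, $\cF_\tau$ has no cohomology there in degrees $\geq2$. Now use the Mayer--Vietoris sequence for the cover of $W$ described above.

For the second claim let $\theta=\tau^J$, which is finite and non-zero. The kernel of $H^1(W,\cF_\theta)\to H^1(W,\cF_\tau)$ is a quotient of the finite group $(\tau/\theta)^{D_d^\times}$. So it suffices to treat $\theta$. The qcqs space $W':=\DD^*/\varpi^\Z$ is a torsor over $W$ under $\Delta:=D_d^\times/\varpi^\Z$. There are exact sequences
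\begin{gather*}
0\to H^1(\varpi^\Z,\theta)\to H^1(W',\cF_\theta)\to(H^1(\DD^*,\F_p)\otimes\theta)^{\varpi}\to0,\\
H^1(W,\cF_\theta)\to H^1(W',\cF_\theta)^\Delta\to H^2(\Delta,\theta^\varpi).
\end{gather*}
The group $\Delta$ is a compact $p$-adic Lie group, so its cohomology with finite coefficients is finite. By Lemma \ref{lem:many} and the first sequence, $H^1(W',\cF_\theta)^\Delta$ is infinite. By the second, so is $H^1(W,\cF_\theta)$.
\end{proof}

\section{Cohomological consequences}\label{sec:consequences}

We begin with the inductive step. It applies to every admissible representation.

\begin{thm}\label{thm:step}
Let $\sigma$ be an admissible representation of $G_{n-1}$ and let $\chi$ be a character of $F^\times$.
\begin{enumerate}
\item If $\cS^j(\sigma)\neq0$, then $\cS^{j+1}(\chi\times\sigma)$ is infinite-dimensional.
\item We have $b(\chi\times\sigma)=\min\{b(\sigma)+1,\,c(\chi^{-1}\sigma)\}\geq b(\sigma)$.
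\end{enumerate}
\end{thm}
\begin{proof}
After twisting we may assume that $\chi=1$. We use the spectral sequence of Proposition \ref{prop:kunneth}. By Proposition \ref{prop:W} it has only the columns $0$, $1$ and $2$. Hence $E_2^{1,j}=E_\infty^{1,j}$, and this group is infinite if $\cS^j(\sigma)\neq0$. This proves (1).

If $b:=b(\sigma)$ is infinite, then so are all the terms in (2). Otherwise the spectral sequence shows that $\cS^i(1\times\sigma)=0$ for $i<b$ and that $\cS^b(1\times\sigma)=\cS^b(\sigma)^{D_{n-1}^\times}$. By Lemma \ref{lem:bc} we have $c(\sigma)\geq b$, with equality exactly when this last group is non-zero. By (1), $\cS^{b+1}(1\times\sigma)\neq0$. This proves (2).
\end{proof}

\begin{thm}\label{thm:PS}
Let $\chi=(\chi_1,\dots,\chi_n)$ be any character of $T_n$. Then $\cS^i(\Ind(\chi))\neq0$ if and only if $\beta(\chi)\leq i\leq n-1$. The space $\cS^{n-1}(\Ind(\chi))$ is infinite-dimensional.
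\end{thm}
\begin{proof}
The first assertion is clear for $G_1$, and we use induction on $n$. Write $\Ind(\chi)=\chi_1\times\sigma$ with $\sigma=\Ind(\chi_2,\dots,\chi_n)$. By induction, $b(\sigma)+1$ is the minimum in \eqref{eq:beta} taken over the pairs with $j\geq2$. By Corollary \ref{cor:c}(1), $c(\chi_1^{-1}\sigma)$ is the infimum over the pairs with $j=1$. So Theorem \ref{thm:step}(2) gives
\[b(\Ind(\chi))=\beta(\chi)\in\{b(\sigma),b(\sigma)+1\}.\]
By induction and Theorem \ref{thm:step}(1), $\cS^i(\Ind(\chi))$ is infinite-dimensional for $b(\sigma)+1\leq i\leq n-1$. It is zero for $i>n-1$ by Theorem \ref{thm:known}(2) with $k=1$.
\end{proof}

\begin{cor}\label{cor:irred}
Assume that $\chi_j\neq\chi_{j+1}$ for all $j$, as is the case if $\Ind(\chi)$ is irreducible. Then $\cS^i(\Ind(\chi))=0$ for $i\neq n-1$. The representation $\cS^{n-1}(\Ind(\chi))$ has Gelfand--Kirillov dimension $f\binom n2$, the same as $\Ind(\chi)$.
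\end{cor}
\begin{proof}
Suppose that a pair $(j,I)$ as in \eqref{eq:beta} has $j-1+\|I\|<n-1$. Then $j<n$ and $\|I\|\leq n-j-1$, so $n-j-1\notin I$. Hence $\epsilon_I$ is trivial on the first coordinate, which means that $\chi_{j+1}=\chi_j$. This contradicts the assumption, so $\beta(\chi)=n-1$.

Let $\mathbf D$ denote derived smooth duality, and put $m=f\binom n2$. We use two results of \cite{Kohlhaase}. The Gelfand--Kirillov dimension of an admissible representation $\tau\neq0$ is the largest $j$ with $H^j(\mathbf D\tau)\neq0$. Also, $\mathbf D\Ind(\chi)=\Ind(\chi')[-m]$ for some character $\chi'$. By \cite[Theorem 1.2]{HM}, the derived functor $R\cS$ satisfies $\mathbf D\circ R\cS\cong R\cS\circ\mathbf D[2n-2]$ up to a Tate twist. For $\tau=\cS^{n-1}(\Ind(\chi))$ the first part of the proof now gives
\[H^j(\mathbf D\tau)\cong\cS^{j-m+n-1}(\Ind(\chi')).\]
By Theorem \ref{thm:PS} for $\chi'$, the largest $j$ for which this is non-zero is $m$.
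\end{proof}

We turn to the Steinberg representation $\St=\St_n$ of $G_n$. We use two facts that hold with integral coefficients \cite{BS,SS}. First, the compactly supported functions on the big cell map isomorphically onto $\St$, so that
\begin{equation}\label{eq:bigcell}
\St|_{B'}\cong\cInd_{T'}^{B'}1.
\end{equation}
Secondly, there is the Solomon--Tits resolution
\begin{equation}\label{eq:ST}
0\to C_{n-1}\to\dots\to C_0\to\St\to0,\qquad C_a=\bigoplus_P\Ind_P^{G_n}1,
\end{equation}
where $P$ runs through the standard parabolic subgroups with $n-a$ blocks.

\begin{thm}\label{thm:tensor}
Let $i<n-1$.
\begin{enumerate}
\item For every smooth representation $\rho$ of $T'$ we have $\cS^i(\cInd_{T'}^{G'}\rho)=0$.
\item For every smooth representation $\pi$ of $G'$ we have $\cS^i(\St\otimes\pi)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Both parts are proved by induction on $i$, and both are trivial for $i<0$.

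(1) The subgroup $\Gamma$ is cocompact in $T'$, so there is an exact sequence $0\to\rho\to\cInd_\Gamma^{T'}\rho\to\rho'\to0$. Compact induction is exact, and we get an exact sequence
\[\cS^{i-1}(\cInd_{T'}^{G'}\rho')\to\cS^i(\cInd_{T'}^{G'}\rho)\to\cS^i(\cInd_\Gamma^{G'}\rho).\]
The first term is zero by induction, and the last by Corollary \ref{cor:Gamma}.

(2) Consider the exact sequence $0\to\pi\to\Ind_{B'}^{G'}\pi\to\pi'\to0$. By \eqref{eq:bigcell},
\[\St\otimes\Ind_{B'}^{G'}\pi\cong\Ind_{B'}^{G'}(\St\otimes\pi)\cong\cInd_{T'}^{G'}\pi.\]
So we get an exact sequence
\[\cS^{i-1}(\St\otimes\pi')\to\cS^i(\St\otimes\pi)\to\cS^i(\cInd_{T'}^{G'}\pi).\]
The first term is zero by induction, and the last by (1).
\end{proof}

\begin{thm}\label{thm:St}
Let $\mu$ be a character of $F^\times$. Then $\cS^i(\mu\St)=0$ for $i\neq n-1$, and $\cS^{n-1}(\mu\St)$ is infinite-dimensional.
\end{thm}
\begin{proof}
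We may assume that $\mu=1$. The vanishing for $i<n-1$ is Theorem \ref{thm:tensor}. The resolution \eqref{eq:ST} gives a spectral sequence
\[E_1^{-a,j}=\cS^j(C_a)\Longrightarrow\cS^{j-a}(\St).\]
If a parabolic subgroup has $n-a$ blocks, then its last block has size at most $a+1$. So $E_1^{-a,j}=0$ for $j>n-1+a$, by Theorem \ref{thm:known}. This proves the vanishing for $i>n-1$.

The representation $C_{n-2}$ has the summand $1\times1_{G_{n-1}}$, and $\cS^{2n-4}(1_{G_{n-1}})=H^{2n-4}(\PP^{n-2}_C,\F_p)$ is non-zero. By Theorem \ref{thm:step}(1), the term $E_1^{2-n,2n-3}$ is infinite-dimensional. It has total degree $n-1$, so all differentials leaving it are zero. The only differential that can enter it starts in the finite-dimensional space $\cS^{2n-3}(C_{n-1})$. Hence $\cS^{n-1}(\St)$ is infinite-dimensional.
\end{proof}

The two methods can be combined.

\begin{cor}\label{cor:mixed}
Let $n=s+m$ with $s,m\geq1$, and let $\pi=\chi_1\times\dots\times\chi_s\times\mu\St_m$. Assume that $\chi_j\neq\chi_{j+1}$ for $j<s$ and that $\chi_s^m\neq\mu^m$. Then $\cS^i(\pi)\neq0$ if and only if $i=n-1$.
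\end{cor}
\begin{proof}
Inducing the resolution \eqref{eq:ST} of $\St_m$ gives the vanishing for $i>n-1$, exactly as in the previous proof. Write $\pi=\chi_1\times\sigma$. By Theorem \ref{thm:St} and induction on $s$ we have $b(\sigma)=n-2$. By Theorem \ref{thm:step} it remains to show that $c(\chi_1^{-1}\sigma)\geq n-1$. For $s>1$ this follows from Corollary \ref{cor:c}(2). For $s=1$ the centre of $G_m$ acts trivially on $\Omega_m$ and by a non-trivial character on $\chi_1^{-1}\sigma$, so $c(\chi_1^{-1}\sigma)=\infty$.
\end{proof}

\begin{rem}
For $n\geq3$, concentration in the middle degree does not extend to all infinite-dimensional irreducible representations. For $\chi\neq1$ the representation $\chi\times1_{G_{n-1}}$ is irreducible \cite{Herzig}, and by Theorem \ref{thm:step} it has infinite-dimensional cohomology in each of the degrees $1,3,\dots,2n-3$.

It is natural to ask whether concentration holds for every irreducible parabolic induction of a product of twisted Steinberg representations. We have proved this only in the cases of Corollary \ref{cor:irred}, Theorem \ref{thm:St} and Corollary \ref{cor:mixed}. Our arguments do not decide the question for supersingular representations.
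\end{rem}

\end{document}
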